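\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gotopf}[1]{\par\noindent\hyperref[pf:#1]{\textup{Proof in Section~\ref*{sec:proofs}.}}}

\title{Can the Market Tell That You Are Wrong?\\
\large Survival under Differential Awareness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
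When traders share a language, a Bayesian is assured of survival in a competitive market only if her prior has an atom at the true law. We determine what replaces this condition when any number of traders use arbitrary finite languages and each can hold only the claims she can express. With free disposal, a prior guarantees long-run consumption against all Bayesian opponents if and only if it contains a \emph{grain of truth in translation}. A prior made of finitely many false hypotheses can qualify, even when none of them would do so alone. With exact market clearing, the necessary and sufficient condition for survival at almost every truth is a grain of truth about the statements she shares with other traders. Exceptional truths lie in the zero set of a polynomial, and they first occur with four traders. For two traders with fixed beliefs we give an explicit survival index, and show that both may vanish.
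\end{abstract}

\section{Introduction}

Since \cite{alchian} and \cite{friedman}, a standard defense of correct beliefs in economic models has been that markets eliminate the traders who lack them. \cite{sandroni} and \cite{BE} made this a theorem for complete markets. When states are drawn independently from an unknown law, a Bayesian is assured of survival against equally patient opponents exactly when her prior has a \emph{grain of truth}, that is, an atom at the true law. Selection works through betting: a trader who misjudges an event can be offered a bet on it by someone who does not.

Such a bet requires that both parties can describe the event. \cite{GPQ} study agents for whom this fails. Each has her own language, and a statement of one reaches the other as a pair of approximations, its \emph{inner} and \emph{outer translations}. They prove that consistent translation is equivalent to the existence of a joint state-space, and they identify the \emph{common language} on which translation is exact. They name beliefs, belief revision and financial markets as the next subjects for the theory.

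This paper asks which mistakes a market punishes when its participants understand each other only through translation. \cite{GQ} showed that a trader with a coarse view of the world may survive with wrong beliefs, and gave survival conditions that compare her with traders whose views are finer. We allow any number of traders, any finite languages, comparable or not, and any Bayesian prior over full-support laws. We characterize the priors that the market cannot eliminate.

An adaptation of the oil example of \cite{GPQ} shows what can happen. Each day the price of oil lies between \$60 and \$90. Agent 1 thinks in steps of \$10, so for her the price is low, middle or high. Agent 2 thinks in yuan, and can say only whether the price is below the equivalent of \$75. Call this statement $\eta$. Its inner translation is ``low'' and its outer translation is ``low or middle.'' A hypothesis $p$ of agent 1 therefore assigns $\eta$ the range of probabilities
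\[
I(p)=[\,p(\text{low}),\ 1-p(\text{high})\,].
\]
Suppose that her three cases are in fact equally likely, so that the true range is $[\frac13,\frac23]$, and that unclaimed goods can be discarded. If she is sure of the nearly correct hypothesis $(.34,.33,.33)$, a suitable opponent drives her consumption to zero. If she is sure of the absurd hypothesis $(.01,.98,.01)$, no opponent can. Each of $p'=(.2,.3,.5)$ and $p''=(.5,.3,.2)$ can be ruinous when held with certainty. Yet a Bayesian who entertains just these two survives against every Bayesian opponent, although she never learns the truth. In each case, what matters is whether the ranges of her hypotheses cover the true range (Figure~\ref{fig:ranges}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=11cm,y=.65cm]
\draw (0,0)--(1,0);
\foreach \x in {0,0.2,0.5,0.8,1}{\draw (\x,.12)--(\x,-.12) node[below]{\small $\x$};}
\draw[line width=3pt] (.3333,.8)--(.6667,.8) node[right]{\small true range};
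\draw[line width=3pt,red!70!black] (.5,1.6)--(.2,1.6) node[left]{\small $I(p')$};
\draw[line width=3pt,green!45!black] (.5,2.1)--(.8,2.1) node[right]{\small $I(p'')$};
\end{tikzpicture}
\caption{Ranges of probability for $\eta$. Two false hypotheses together cover the true range.}
\label{fig:ranges}
\end{figure}

\subsection{Outline}

A bet across languages can be settled in two ways. The payer can set goods aside on the outer translation of the winner's event, in which case some goods may go unclaimed. Or the market can insist that payments balance in every state. These are the two usual clearing conditions, free disposal and exact clearing, and we treat both.

Under free disposal, selection is governed by translation. Call any probability on the joint state-space that agrees with the truth in agent 1's language an \emph{account} of the truth. Theorem~\ref{thm:free} says that her prior guarantees long-run consumption if and only if, uniformly over accounts, it gives positive weight to the hypotheses that are compatible with what the account says in the other languages. A hypothesis may do this job for one account and fail for another.

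Sufficiency is the hard direction. Equilibrium ensures only that an agent does not \emph{expect} to become poor, and the histories she expects may be entirely different from those that occur. Nor does the law of large numbers bridge the gap. In Figure~\ref{fig:ranges} the two ranges merely touch, so sampling noise opens a gap between them in which an opponent could place his bets. We close it with a counting argument on contingency tables.

Under exact clearing, selection is governed by the common languages. Theorem~\ref{thm:exact} says that agent 1 needs a grain of truth only about the statements that she shares with some other agent. With three or more agents this is not evident, since they can write balanced contracts even when no two of them share a nontrivial statement. We show that such contracts make her expected consumption a polynomial in the true law, of a degree that is bounded by the number of agents and does not grow with the horizon. They can therefore ruin her only at exceptional truths.

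\[
\blacklozenge\ \blacklozenge\ \blacklozenge
\]

Section~\ref{sec:prelim} sets up languages and markets. Sections~\ref{sec:free} and~\ref{sec:exact} contain the two characterizations. Section~\ref{sec:two} determines who survives between two given agents. Section~\ref{sec:lit} discusses earlier work, Section~\ref{sec:conc} states the limits of the results, and Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Languages}

There are $n\ge2$ agents and a finite joint state-space $\W$. We identify the language of agent $i$ with the field $\Sigma_i$ of events that it expresses, and write $X_i$ for its set of atoms. Each $X_i$ is a partition of $\W$, so awareness is coarse but not restricted. No relation among the partitions is assumed.

As in \cite{GPQ}, the inner translation $\T^-_{j\to i}(\eta)$ of $\eta\in\Sigma_j$ is the union of the atoms of $X_i$ contained in $\eta$. The outer translation $\T^+_{j\to i}(\eta)$ is the union of those that meet $\eta$. The common language of $i$ and $j$ is $\Sigma_i\cap\Sigma_j$. We follow the fate of agent 1 and write $X=X_1$. The inner translation of a payoff $f:\W\to\R$ into her language is
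\[
(\T^-f)(x)=\min_{\w\in x}f(\w),\qquad x\in X.
\]
An element of $X_i^t$ is regarded as a subset of $\W^t$, so the same formula applies to payoffs that depend on $t$ dates.

Write $\Delta(S)$ for the probabilities on a finite set $S$, and $\Delta^\circ(S)$ for those with full support. For $\nu\in\R^\W$, let $\nu_i\in\R^{X_i}$ be its marginal, and let $\nu_{-1}=(\nu_2,\dots,\nu_n)$. The $\ell^1$ norm is $\|\cdot\|$.

\subsection{Markets}

States are drawn independently at dates $t=1,2,\dots$ from a \emph{truth} $\pi\in\Delta^\circ(\W)$. A \emph{hypothesis} of agent $i$ is an element of $\Delta^\circ(X_i)$, and her \emph{prior} $F_i$ is a Borel probability on hypotheses. Her belief about histories is $P_i=\int p^\infty\,dF_i(p)$. Thus she is a Bayesian who learns about the world as her language describes it.

A \emph{plan} for $i$ is a uniformly bounded sequence of functions $c_{i,t}:X_i^t\to[0,\infty)$. She values it at $\sum_t\beta^t\,\E_{P_i}u_i(c_{i,t})$, where $\beta\in(0,1)$ is common to all agents. Each $u_i$ is strictly increasing, strictly concave and continuously differentiable on $(0,\infty)$, with $u_i'(0+)=\infty$ and $u_i(0)=u_i(0+)\ge-\infty$. Her endowment is the plan $e_{i,t}(x_1,\dots,x_t)=e_i(x_t)$, where $e_i:X_i\to(0,\infty)$.

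A \emph{price system} is a sequence $q_t\in\R^{\W^t}$ with $\sum_tq_t(\W^t)<\infty$ that gives a positive total price to every $x\in X_i^t$, for every $i$. A plan costs $\sum_tq_t\cdot c_{i,t}$.

\begin{definition}
An \textbf{equilibrium} is a price system and a plan for each agent that is optimal among her plans costing no more than her endowment, together with one of the following clearing conditions at every date.
\begin{itemize}
\item \textbf{Free disposal}: $q_t\ge0$ and $\sum_ic_{i,t}\le\sum_ie_{i,t}$, with equality wherever $q_t>0$.
\item \textbf{Exact clearing}: $\sum_ic_{i,t}=\sum_ie_{i,t}$.
\end{itemize}
\end{definition}

With logarithmic utility and constant endowments, equilibria of both kinds exist for all languages and priors (Lemma~\ref{lem:log}).

Agent $i$ \emph{vanishes} if $\E_\pi c_{i,t}\to0$, and \emph{survives} otherwise. Survival implies the usual pathwise property that $\limsup_tc_{i,t}>0$ almost surely (Lemma~\ref{lem:eq}). For $p\in\Delta(X)$ we write $\bar c_t(p)=\E_{p^t}c_{1,t}$, so that agent 1's true expected consumption is $\bar c_t(\pi_1)$.

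\section{Selection Through Translation}\label{sec:free}

This section concerns free disposal. Fix the languages, the truth $\pi$, and a prior $F$ for agent 1.

\begin{definition}
$F$ is \textbf{safe} if for every choice of utilities, endowments and discount factor there is $\eps>0$ such that
\[
\liminf_t\ \bar c_t(\pi_1)\ge\eps
\]
in every free-disposal equilibrium with $F_1=F$, whatever the priors $F_2,\dots,F_n$.
\end{definition}

An \emph{account} is a $\nu\in\Delta(\W)$ with $\nu_1=\pi_1$. Let
\[
Q(\nu)=\{\rho_1\mid\rho\in\Delta(\W),\ \rho_{-1}=\nu_{-1}\}.
\]
So $p\in Q(\nu)$ when the beliefs $p,\nu_2,\dots,\nu_n$ come from a single probability on the joint state-space. For two agents, the marriage theorem \citep[see][]{strassen} turns this into
\[
p(\T^-_{2\to1}(\eta))\le\nu(\eta)\le p(\T^+_{2\to1}(\eta))\qquad\text{for all }\eta\in\Sigma_2 .
\]

\medskip\noindent\textbf{G1}\quad\textsc{Grain of Truth in Translation.}
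\[
g:=\inf\{F(Q(\nu))\mid\nu\text{ is an account}\}>0 .
\]

If some other agent can express everything that agent 1 can, then $Q(\nu)=\{\pi_1\}$ and \textbf{G1} is the classical grain of truth. In the oil example, \textbf{G1} asks that each point of the true range be covered by hypotheses of uniformly positive weight.

\begin{theorem}\label{thm:free}
For any number of agents and any languages, the following are equivalent:
\begin{enumerate}
\item $F$ satisfies \textup{\textbf{G1}};
\item $F$ is safe.
\end{enumerate}
If $F$ has finite support, they are also equivalent to each of:
\begin{enumerate}[start=3]
\item $\limsup_tc_{1,t}>0$ almost surely in every free-disposal equilibrium with $F_1=F$;
\item there is no free-disposal equilibrium with $F_1=F$ in which $c_{1,t}\to0$ almost surely.
\end{enumerate}
\gotopf{free}
\end{theorem}

The proof also gives $g$ a meaning. For fixed logarithmic utilities and endowments, and any $g'>g$, there are opponents, each sure of a single hypothesis, who hold agent 1's long-run expected share of the endowment below $g'$.

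\subsection{Properties of Safe Priors}

An agent who is sure of one hypothesis is safe when she never overvalues the inner translation of what the others can offer.

\begin{proposition}\label{prop:single}
The prior concentrated on $p$ is safe if and only if
\[
\E_p[\T^-f]\le\E_{\pi_1}[\T^-f]
\]
for every $f=f_2+\dots+f_n$ in which each $f_j$ is $\Sigma_j$-measurable. For $n=2$, this holds if and only if $p(\T^-_{2\to1}(\eta))\le\pi(\T^-_{2\to1}(\eta))$ for all $\eta\in\Sigma_2$.
\gotopf{single}
\end{proposition}

With two agents, then, she may find foreign statements more ambiguous than they are, but never less. Distance from the truth in relative entropy, which decides survival in complete markets, does not decide safety.

We can also say for which languages the classical conclusion is retained. A \emph{selection} is a map $\sigma:X\to\W$ with $\sigma(x)\in x$. Define the cone
\[
\mathcal C_\sigma=\{z_1\mid z\in\R^\W,\ z_{-1}=0,\ z(\w)\ge0\text{ for all }\w\notin\sigma(X)\}.
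\]
It consists of the changes to agent 1's probabilities that the others cannot notice, starting from a law supported on the selected states. It depends only on the languages.

\begin{proposition}\label{prop:languages}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mathcal C_\sigma=\{0\}$ for some $\sigma$, then $F$ is safe if and only if $F(\{\pi_1\})>0$.
\item Otherwise, at every truth some prior consisting of finitely many false hypotheses is safe.
\item A prior with an everywhere positive density is safe if and only if every $\mathcal C_\sigma$ has dimension $|X|-1$.
\end{enumerate}
For $n=2$, case \textup{(i)} occurs exactly when $\T^-_{1\to2}(\lambda)\ne\varnothing$ for every nonempty $\lambda\in\Sigma_1$.
\gotopf{languages}
\end{proposition}

In the oil example, the inner translation of ``middle'' is empty, and any prior with a positive density is safe for the dollar speaker. Each atom of the yuan speaker has a nonempty inner translation, so he needs an atom at the truth. Here the agent who draws more distinctions is the one who is protected.

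\section{Selection in Common Languages}\label{sec:exact}

We turn to exact clearing. Let
\[
[\pi]=\{p\in\Delta^\circ(X)\mid p(\lambda)=\pi(\lambda)\text{ for all }j\ne1\text{ and }\lambda\in\Sigma_1\cap\Sigma_j\}
\]
be the set of hypotheses that are right about every statement agent 1 shares with anyone. It is convex and open in its affine hull. ``Almost every'' refers to Lebesgue measure on that hull, or to the point mass if $[\pi]$ is a point. A \emph{truth in} $[\pi]$ is a truth $\pi'$ with $\pi'_1\in[\pi]$.

\medskip\noindent\textbf{G2}\quad\textsc{Grain of Truth in Common Languages.}\quad $F([\pi])>0$.

\begin{theorem}\label{thm:exact}
For any number of agents and any languages:
\begin{enumerate}
\item If $F$ satisfies \textup{\textbf{G2}}, then in every exact-clearing equilibrium with $F_1=F$, agent 1 survives at almost every truth in $[\pi]$. The exceptions lie among the zeros of a polynomial of degree at most $\max\{1,n-2\}$ that is nonnegative and not identically zero on $[\pi]$. If $n\le3$, there are no exceptions.
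\item If $F$ violates \textup{\textbf{G2}}, there is an exact-clearing equilibrium with $F_1=F$ in which she vanishes at every truth in $[\pi]$. If $F$ has finite support, then in addition $c_{1,t}\to0$ almost surely at each of these truths.
\end{enumerate}
\gotopf{exact}
\end{theorem}

In particular, an agent who shares no nontrivial statement with anyone survives at almost every truth, whatever she believes. With four agents, the qualification ``almost'' is needed.

\begin{example}\label{ex:four}
Let $\W=\{0,1\}^2$, with states $(x,y)$. Four agents can express the values of $x$, $y$, $x+y$ and $x-y$, respectively. Agent 1 shares no nontrivial statement with any of the others. Let $U$ and $V$ be the sample means of $x-\frac12$ and $y-\frac12$ up to date $t$. The payoffs
\[
\tfrac12U^2,\qquad \tfrac13+\tfrac12V^2,\qquad \tfrac13-\tfrac14(U+V)^2,\qquad \tfrac13-\tfrac14(U-V)^2
\]
are nonnegative, expressible by the respective agents, and sum to one. Apply Lemma~\ref{lem:target} to them, with $M$ giving equal weight to the uniform law and to a full-support law under which $x=1$ has probability $\frac34$. This yields an equilibrium in which agent 1 is sure that this probability is $\frac34$, and vanishes if it is $\frac12$. A nonzero quadratic that is nonnegative on an open interval has at most one zero there. So by Theorem~\ref{thm:exact} she survives at every other value, including values much further from her belief.
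\end{example}

\section{Comparative Survival}\label{sec:two}

The theorems above concern what a prior guarantees against all opponents. With two agents and fixed beliefs we can also name the survivors of a given economy.

Let agent $i$ be sure of the hypothesis $p_i$. Let $b_i:X_i\to(0,1)$, for $i=1,2$, maximize
\[
\E_{p_1}\log b_1+\E_{p_2}\log b_2\qquad\text{subject to}\qquad b_1+b_2\le1\text{ on }\W,
\]
and put $r_i=b_i/(1-b_i)$. If the languages coincide, then $r_1=p_1/p_2$. In general, $r_i$ serves as a likelihood ratio between beliefs stated in different languages.

\begin{proposition}\label{prop:two}
Let $n=2$ and let the aggregate endowment be constant. In any free-disposal equilibrium with these beliefs, $c_{i,t}\to0$ almost surely if $\E_\pi\log r_i<0$, and agent $i$ survives if $\E_\pi\log r_i\ge0$.
\gotopf{two}
\end{proposition}

\begin{example}
In the oil example, let $p_1=(\frac23,\frac16,\frac16)$ and $p_2(\eta)=\frac13$. Then $b_1=(\frac23,\frac13,\frac13)$, while $b_2$ is $\frac13$ on $\eta$ and $\frac23$ off it. (The multipliers on the four joint states, in order of price, are $1,0,\frac12,\frac12$.) Agent 1 vanishes if the price is below \$70 with probability less than $\frac12$. Agent 2 vanishes if it is below \$75 with probability more than $\frac12$. Both can happen at once. Each has then pledged everything on the histories that actually occur, and in the long run the whole endowment goes unclaimed.
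\end{example}

\section{Literature}\label{sec:lit}

The framework of translation, joint state-spaces and common languages is due to \cite{GPQ}. They observe that translation assigns a foreign statement a range of probabilities in the sense of \cite{dempster}. Theorem~\ref{thm:free} shows that these ranges are what a market selects on.

Selection in complete markets is characterized by \cite{sandroni}, \cite{BE} and \cite{massari}. \cite{BE} also show that it can fail when markets are incomplete. The term ``grain of truth'' comes from \cite{KL}. Equilibrium with consumption measurable in each agent's own partition goes back to \cite{radner}.

The closest work is \cite{GQ}, who brought such constraints into the study of survival, and on whose economy ours is modeled. They prove that all agents survive when beliefs are correct, patience is equal and partitions are nested. They also show that constraints can shelter wrong beliefs: when the constraints are relevant in their sense, an agent's survival index need only match those of agents with finer partitions. Their results concern a given economy and allow unequal patience. Our two theorems quantify over opponents, and in return cover all configurations of partitions and all priors. We know of no earlier necessary and sufficient condition of that scope.

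Several tools are borrowed. Lemma~\ref{lem:log} uses the convex program of \cite{EG}. Proposition~\ref{prop:single} is a separation argument of the kind familiar from the theory of common priors \citep{samet}. The ratio $r_i$ is an analog, for two languages, of the least favorable likelihood ratio of \cite{HS}; \cite{KZ} prove that least favorable pairs for belief functions multiply over repeated experiments. Lemma~\ref{lem:transfer} combines the elementary vectors of \cite{rockafellar}, moves between tables with fixed margins as in \cite{DS}, and the iterated maximal operators of \cite{JMZ}. The differentiation step in Theorem~\ref{thm:exact} is a standard device for sums of ridge functions \citep{BP}.

\section{Concluding Comments}\label{sec:conc}

Differential awareness changes which beliefs a market selects for. With free disposal, a prior must be able to accommodate every account of the truth that others might hold. With exact clearing, it need only allow for being right about shared statements.

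The results have limits. Languages are finite, awareness is coarse, the truth is i.i.d., and all beliefs are exchangeable. The joint state-space is taken as given. Restricted awareness is not treated, since it calls for a rule to settle contracts after an event that one party had thought impossible. Finally, when a prior is not safe and there are three or more agents, we exhibit opponents who defeat it but do not describe all of them. An extension of Proposition~\ref{prop:two} to that case remains open.

\section{Proofs}\label{sec:proofs}

\subsection{Lemmas}

A date-$t$ \emph{allocation} is a profile of functions $c'_i:X_i^t\to[0,\infty)$. It is \emph{feasible} if $\sum_ic'_i\le\sum_ie_{i,t}$, with equality required under exact clearing.

\begin{lemma}\label{lem:eq}
In an equilibrium of either kind:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are weights $\alpha_i>0$ such that each date-$t$ allocation is the unique feasible maximizer of $\sum_i\alpha_i\E_{P_i}u_i(c'_i)$. It is symmetric in the first $t-1$ dates.
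\item $P_1(c_{1,t}<\eps)\le K_0/u_1'(\eps)$ for all $t$ and $\eps>0$, where $K_0$ depends only on the utilities and endowments.
\item Under free disposal, $c_{1,t}=\T^-\big(\sum_ie_{i,t}-\sum_{j\ne1}c_{j,t}\big)$.
\item If agent $i$ survives, then $\limsup_tc_{i,t}>0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An optimal plan has finite utility, since the endowment does. It exhausts the budget. It is strictly positive, because $u_i'(0+)=\infty$ and every history has positive probability. Shifting expenditure between two histories shows that, for some $\alpha_i>0$,
\begin{equation}\label{eq:foc}
\alpha_i\beta^tP_i(x)\,u_i'(c_{i,t}(x))=q_t(x)\qquad\text{for all }t\text{ and }x\in X_i^t .
\end{equation}
For feasible $c'$, concavity gives
\[
\sum_i\alpha_i\E_{P_i}[u_i(c'_i)-u_i(c_{i,t})]\le\beta^{-t}q_t\cdot\sum_i(c'_i-c_{i,t})\le0 .
\]
The maximizer is unique by strict concavity. The objective and the feasible set are invariant under permutations of the first $t-1$ dates, so the maximizer is too.

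(ii) Let $\underline e$ be the least individual endowment and $\bar e$ the greatest aggregate endowment. Put $H=\bar e\max_iu_i'(\underline e/2)$. Considering $c\le\underline e/2$ and $c>\underline e/2$ separately,
\[
u_i'(c)(c-e)\le H-\tfrac12\underline e\,u_i'(c)\qquad\text{for }0<c\le\bar e\text{ and }e\ge\underline e .
\]
By \eqref{eq:foc}, $m_t:=\beta^{-t}q_t(\W^t)$ equals $\alpha_i\E_{P_i}u_i'(c_{i,t})$ for every $i$. Hence
\begin{equation}\label{eq:net}
\beta^{-t}q_t\cdot(c_{i,t}-e_{i,t})\le\alpha_iH-\tfrac12\underline e\,m_t .
\end{equation}
The left sides sum to zero over $i$, so $m_t\le(2H/\underline e)\max_i\alpha_i$ for all $t$. Agent 1 exhausts her budget, so her left side is nonnegative at some date $\tau$. Then $\alpha_iu_i'(\bar e)\le m_\tau\le(2H/\underline e)\alpha_1$ for all $i$. Together these give
\[
\E_{P_1}u_1'(c_{1,t})=m_t/\alpha_1\le K_0:=(2H/\underline e)^2/\min_iu_i'(\bar e).
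\]
Now apply Markov's inequality.

(iii) Feasibility gives ``$\le$''. Each $x\in X^t$ contains a history with positive price, and the market clears exactly there.

(iv) By (i), $\limsup_tc_{i,t}$ is invariant under finite permutations of the dates. By the Hewitt--Savage zero-one law it is almost surely constant. Since consumption is bounded, Fatou's lemma shows that the constant is at least $\limsup_t\E_\pi c_{i,t}$.
\end{proof}

A \emph{logarithmic economy} has $u_i=\log$ and constant endowments $e_i$, normalized so that $\sum_ie_i=1$.

\begin{lemma}\label{lem:log}
Under either clearing condition, a logarithmic economy has an equilibrium in which, for every $t$ and every feasible date-$t$ allocation $c'$,
\begin{equation}\label{eq:var}
\sum_ie_i\,\E_{P_i}[c'_i/c_{i,t}]\le1 .
\end{equation}
\end{lemma}

\begin{proof}
At each date, maximize $\sum_ie_i\E_{P_i}\log c_{i,t}$ over the compact set of feasible allocations. The maximizer is strictly positive and the constraints are linear. So there are multipliers $\mu_t\in\R^{\W^t}$ with
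\[
e_iP_i(x)/c_{i,t}(x)=\mu_t(x)\qquad\text{for all }x\in X_i^t .
\]
Under free disposal they are nonnegative and vanish where the constraint is slack. Thus $\mu_t\cdot c_{i,t}=e_i$, and summing over $i$ gives $\mu_t(\W^t)=1$. At the prices $q_t=\beta^t\mu_t$, each plan costs the same as the endowment. It is optimal because $\log c'-\log c\le c'/c-1$. The left side of \eqref{eq:var} is $\mu_t\cdot\sum_ic'_i\le1$.
\end{proof}

The next lemma turns a sequence of balanced contracts into an equilibrium.

\begin{lemma}\label{lem:target}
Let $M$ be a probability on $\Delta^\circ(\W)$. For each $t$, let $c'_t$ be a date-$t$ allocation summing to one. Suppose that for $M$-almost every $\theta$, each $c'_{i,t}$ converges in $\theta^t$-probability to a number $a_i(\theta)$, and that $e_i:=\int a_i\,dM>0$. Let $F_i$ be the image of $a_iM/e_i$ under $\theta\mapsto\theta_i$. Then the logarithmic economy with these endowments and priors has an exact-clearing equilibrium in which
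\[
\int_{\{a_1=0\}}\bar c_t(\theta_1)\,dM\le2\int(1-h_t)\,dM\longrightarrow0,
\]
where $h_t(\theta)=\big(\sum_i\E_{\theta^t}\sqrt{a_i(\theta)c'_{i,t}}\big)^2$.
\end{lemma}

\begin{proof}
We have $\sum_ia_i=1$ almost everywhere. So $h_t\le1$ by Cauchy--Schwarz, and $h_t\to1$ by bounded convergence. Take the equilibrium of Lemma~\ref{lem:log}, and set
\[
J(\theta)=\sum_ia_i(\theta)\,\E_{\theta^t}[c'_{i,t}/c_{i,t}],\qquad f(\theta)=\one_{\{a_1(\theta)=0\}}\,\bar c_t(\theta_1)<1 .
\]
By \eqref{eq:var}, $\int J\,dM\le1$. Cauchy--Schwarz, applied over histories and the agents with $a_i(\theta)>0$, gives $h_t\le J(1-f)$. Hence $J\ge h_t(1+f)\ge1+f-2(1-h_t)$. Integrate.
\end{proof}

A nonzero vector of a subspace of $\R^d$ is \emph{elementary} if no nonzero vector of the subspace has strictly smaller support. Say that $y$ \emph{conforms} to $z$ if $y_kz_k>0$ whenever $y_k\ne0$. We use the following facts \citep{rockafellar}. Up to scaling, a subspace has finitely many elementary vectors. They can be scaled to be integral if the subspace is rational. Every vector of the subspace is a sum of elementary vectors that conform to it.

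\begin{lemma}\label{lem:reduce}
For every matrix $A$ there is $C$ with the following property. For each $y$ there is $y'$ such that $Ay'=Ay$, $\|y'\|\le C\|Ay\|$, and $|y'_r|\le|y_r|$ for all $r$.
\end{lemma}

\begin{proof}
In the subspace $\{(z,\tau)\mid Az=\tau Ay\}$, write $(y,1)$ as a sum of conforming elementary vectors $(y^l,\tau_l)$. Then $\tau_l\ge0$ and $\sum_l\tau_l=1$. If $\tau_l>0$, the columns of $A$ in the support of $y^l$ are independent, since a dependence would give a vector of smaller support. There are finitely many sets of columns, so $\|y^l\|\le C\tau_l\|Ay\|$ with $C$ depending only on $A$. Let $y'$ be the sum of the $y^l$ with $\tau_l>0$. Conformity gives $|y'_r|\le|y_r|$.
\end{proof}

We come to the main lemma. Let $N_t$ be the set of $w\in\Z_{\ge0}^\W$ with $\|w\|=t$. These are the possible counts of states after $t$ dates. Call $D\subseteq N_t$ \emph{foreign} if membership of $w$ in $D$ depends only on $w_{-1}$. The set $D_1=\{w_1\mid w\in D\}$ is then the outer translation of a statement about frequencies in the other languages. Write $p^t(D_1)$ for the probability that the counts of $t$ independent draws from $p\in\Delta(X)$ lie in $D_1$.

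\begin{lemma}\label{lem:transfer}
Suppose $F$ satisfies \textup{\textbf{G1}}. There are $C_0$ and $t_0$, depending only on the languages, $F$ and $\pi$, such that for all $t\ge t_0$ and all foreign $D\subseteq N_t$,
\[
\pi_1^t(D_1)\le\frac14+C_0\int\Big(\min_{x\in X}p(x)\Big)\,p^t(D_1)\,dF(p).
\]
\end{lemma}

\begin{proof}
Constants depend only on the languages, $F$ and $\pi$, and $C$ may change from line to line. Let $z^1,\dots,z^R$ be integer vectors representing, up to positive scaling, all elementary vectors of $\{z\in\R^\W\mid z_{-1}=0\}$. The entries of each $z^r$ sum to zero. Put $h^r=z^r_1\in\Z^X$ and $\Lambda=1+\sum_r\|h^r\|$.

\medskip\noindent\emph{Step 1: reduction to one hypothesis.}
For $\kappa>0$, let $\mathcal H_\kappa$ be the set of hypotheses $p$ such that $\min_xp(x)\ge\kappa$ and, for every $S\subseteq\{1,\dots,R\}$, the distance from $p-\pi_1$ to $\operatorname{span}\{h^r\mid r\in S\}$ is either $0$ or at least $\kappa$. These Borel sets increase to $\Delta^\circ(X)$ as $\kappa\downarrow0$. Fix $\kappa$ with $F(\mathcal H_\kappa)\ge1-g/2$.

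By Chebyshev's inequality there is $K$ such that, for all $t$, the counts $m$ satisfy $\|m-t\pi_1\|\le K\sqrt t$ with $\pi_1^t$-probability at least $\frac34$. Let $W$ be the set of $m\in D_1$ satisfying this bound. For each $m\in W$, fix $w\in D$ with $w_1=m$. Rescaling $w$ within each atom of $X$ (and filling empty atoms arbitrarily) gives an account $\nu=\nu(m)$ with
\begin{equation}\label{eq:near}
\|w-t\nu\|=\|m-t\pi_1\|\le K\sqrt t .
\end{equation}
Let $W_p=\{m\in W\mid p\in Q(\nu(m))\}$. We will show that
\begin{equation}\label{eq:claim}
\pi_1^t(W_p)\le C\,p^t(D_1)\qquad\text{for all }p\in\mathcal H_\kappa\text{ and }t\ge t_0 .
\end{equation}
This suffices. By \textbf{G1}, each $m\in W$ belongs to $W_p$ for a set of $p\in\mathcal H_\kappa$ of $F$-measure at least $g/2$, and so
\[
\frac g2\,\pi_1^t(W)\le\int_{\mathcal H_\kappa}\pi_1^t(W_p)\,dF\le\frac C\kappa\int\Big(\min_xp(x)\Big)p^t(D_1)\,dF .
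\]

\medskip\noindent\emph{Step 2: a box inside $D_1$.}
Fix $p\in\mathcal H_\kappa$ and put $d=t(p-\pi_1)$. Let $m\in W_p$, with its $w$ and $\nu$. Choose $\rho\in\Delta(\W)$ with $\rho_1=p$ and $\rho_{-1}=\nu_{-1}$. Write
\[
t(\rho-\nu)=\sum_r\gamma_rz^r,
\]
where $\gamma_r\ge0$, and $z^r$ conforms to $\rho-\nu$ whenever $\gamma_r>0$. Then $d=\sum_r\gamma_rh^r$. Set $a_r=\lfloor\max\{\gamma_r-K\sqrt t,0\}\rfloor$.

We claim that $w+\sum_rs_rz^r\ge0$ for all integers $0\le s_r\le a_r$. Fix $\w$. The claim is clear at $\w$ unless some $r$ has $a_r>0$ and $z^r(\w)\le-1$. In that case $\gamma_r-s_r\ge K\sqrt t$ for this $r$, and by conformity $z^{r'}(\w)\le0$ for every $r'$ with $\gamma_{r'}>0$. So by \eqref{eq:near},
\[
w(\w)+\sum_rs_rz^r(\w)\ge w(\w)+t(\rho-\nu)(\w)+K\sqrt t\ge t\rho(\w)\ge0 .
\]
These vectors therefore lie in $N_t$. They lie in $D$ because $D$ is foreign. Hence
\begin{equation}\label{eq:box}
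m+\sum_rs_rh^r\in D_1\qquad\text{for all integers }0\le s_r\le a_r .
\end{equation}

\medskip\noindent\emph{Step 3: the point $m+d$ is near the box, relative to the sides of the box.}
Let $v=d-\sum_ra_rh^r$. Since $0\le\gamma_r-a_r\le K\sqrt t+1$, we have $\|v\|\le C\sqrt t$.

Let $S=\{r\mid\gamma_r\ge\kappa t/\Lambda\}$. The distance from $d$ to $\operatorname{span}\{h^r\mid r\in S\}$ is less than $\kappa t$. Since $p\in\mathcal H_\kappa$, it is zero. As $\|d\|\le2t$, we can write $d=\sum_{r\in S}d_rh^r$ with $|d_r|\le Ct$. For $t\ge t_0$ and $r\in S$ we have $a_r\ge\kappa t/(2\Lambda)$, and so $|d_r|\le Ca_r$.

Thus $v$ is a combination of the $h^r$ whose $r$th coefficient is at most $Ca_r$ in absolute value, for every $r$. Applying Lemma~\ref{lem:reduce} to the matrix with columns $h^r$, we obtain
\begin{equation}\label{eq:coef}
v=\sum_ry_rh^r,\qquad|y_r|\le Cb_r,\qquad\text{where }b_r=\min\{a_r,\lfloor\sqrt t\rfloor\}.
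\end{equation}

\medskip\noindent\emph{Step 4: counting.}
Define $\zeta(m)=m+\sum_r(a_r+\lfloor y_r\rfloor)h^r\in\Z^X$. Then $\|\zeta(m)-m-d\|\le\Lambda$. Since $d$ does not depend on $m$, the map $\zeta$ is at most $C$-to-one on $W_p$.

Note that $m+\sum_ra_rh^r=tp+(m-t\pi_1)-v$. So for a suitable constant $K'\ge K$, the points in \eqref{eq:box} with $a_r-b_r\le s_r\le a_r$ all lie in
\[
V=\{m'\in D_1\mid\|m'-tp\|\le K'\sqrt t\}.
\]
They are the points $\zeta(m)+\sum_rk_rh^r$, where each $k_r$ ranges over an interval $I_r$ of $b_r+1$ integers. This interval lies in $[-\ell_r,\ell_r]$ for $\ell_r=b_r+|\lfloor y_r\rfloor|$. By \eqref{eq:coef}, $|I_r|\ge\delta(2\ell_r+1)$ for a constant $\delta\in(0,1]$.

For finite $U\subseteq\Z^X$, let $\Gamma_rU$ be the set of $\xi\in\Z^X$ such that, for some integer $\ell\ge0$, at least $\delta(2\ell+1)$ of the integers $k\in[-\ell,\ell]$ satisfy $\xi+kh^r\in U$. If $h^r=0$, then $\Gamma_rU=U$. Otherwise, apply the Hardy--Littlewood maximal inequality on $\Z$ to each coset of $\Z h^r$. In both cases $|\Gamma_rU|\le(3/\delta)|U|$. Letting $k_R$ vary over $I_R$, then $k_{R-1}$ over $I_{R-1}$, and so on, we find that $\zeta(m)\in\Gamma_1\cdots\Gamma_RV$. Therefore
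\[
|W_p|\le C(3/\delta)^R\,|V| .
\]

Finally, take $t\ge t_0$. By Stirling's formula, each $m\in W_p$ has $\pi_1^t$-probability at most $Ct^{-(|X|-1)/2}$. Likewise, since $\min_xp(x)\ge\kappa$, each $m'\in V$ has $p^t$-probability at least $C^{-1}t^{-(|X|-1)/2}$. Hence $\pi_1^t(W_p)\le Cp^t(V)\le Cp^t(D_1)$, which is \eqref{eq:claim}.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:free}]\phantomsection\label{pf:free}
$(1\to2)$ Fix the utilities and endowments. Choose $\eps>0$ with $C_0K_0/u_1'(\eps)\le\frac14$. This choice does not depend on the other agents' priors. Take any free-disposal equilibrium, an atom $a\in X$, and $t\ge t_0$.

By Lemma~\ref{lem:eq}(i), $c_{j,t+1}$ depends only on the counts $w_j$ over the first $t$ dates and on the last state. So the set
\[
D=\Big\{w\in N_t\ \Big|\ \sum_ie_i(\w)-\sum_{j\ne1}c_{j,t+1}(w_j,\w)<\eps\ \text{ for some }\w\in a\Big\}
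\]
is foreign. If $x\in X^t$ has counts $m$, the counts of the histories in $x$ are exactly the $w\in N_t$ with $w_1=m$. By Lemma~\ref{lem:eq}(iii), then, $c_{1,t+1}(x,a)<\eps$ if and only if $m\in D_1$. By Lemma~\ref{lem:eq}(ii),
\[
\int p(a)\,p^t(D_1)\,dF\le P_1(c_{1,t+1}<\eps)\le K_0/u_1'(\eps).
\]
Lemma~\ref{lem:transfer} now gives $\pi_1^t(D_1)\le\frac12$. Hence $\bar c_{t+1}(\pi_1)\ge\eps\,\pi_1(a)/2$, and $F$ is safe.

\medskip
$(2\to1)$ Let $k=n-1$. Consider the logarithmic economy in which agent 1 has endowment $e=1/(1+4k^2)$ and every other agent has $4ke$. Let $\nu$ be an account with full support, and let each $j\ne1$ be sure of $\nu_j$. We show that, in the free-disposal equilibrium of Lemma~\ref{lem:log},
\begin{equation}\label{eq:upper}
\limsup_t\bar c_t(\pi_1)\le F(Q(\nu)).
\end{equation}

Fix $t$. For $j\ne1$ put $a_j=\E_{\nu^t}c_{j,t}>0$. Let $a_*=\min_ja_j$ and $s=1-\sum_{j\ne1}a_j$. Feasibility gives $\bar c_t(\pi_1)\le s$. Let $B_j$ be the event that the empirical distribution of $j$'s atoms is within $\delta_t=t^{-1/3}$ of $\nu_j$. The allocation
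\[
c'_j=(a_j+s/k)\one_{B_j}\quad(j\ne1),\qquad c'_1=\T^-\Big(1-\sum_{j\ne1}c'_j\Big)
\]
is feasible. By Cauchy--Schwarz, $\E[\one_B/c]\ge\Pr(B)^2/\E c$. So
\begin{equation}\label{eq:opp}
\E_{\nu^t}[c'_j/c_{j,t}]\ge\Big(1+\frac s{ka_j}\Big)\nu^t(B_j)^2 .
\end{equation}

Call $G\subseteq\{2,\dots,n\}$ \emph{$p$-compatible} if some $\rho\in\Delta(\W)$ has $\rho_1=p$ and $\rho_j=\nu_j$ for all $j\in G$. Let $b_p$ be the minimum of $1-\sum_{j\in G}a_j$ over such $G$. Taking expectations of the feasibility constraint under $\rho^t$ gives $\bar c_t(p)\le b_p$. If $p\notin Q(\nu)$, every $p$-compatible set omits some agent, so $b_p\ge s+a_*$.

Let $A_p$ be the set of $x\in X^t$ such that $\{j\mid\w\in B_j\}$ is $p$-compatible for every history $\w\in x$. On $A_p$ we have $c'_1\ge b_p-s$. So for $p\notin Q(\nu)$,
\begin{equation}\label{eq:own}
\E_{p^t}[c'_1/c_{1,t}]\ge\frac{b_p-s}{b_p}\,p^t(A_p)^2\ge p^t(A_p)^2-\frac s{a_*}.
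\end{equation}
By compactness there is $\delta(p)>0$ such that $\{j\ne1\mid\|\rho_j-\nu_j\|\le\delta(p)\}$ is $p$-compatible for every $\rho\in\Delta(\W)$ with $\|\rho_1-p\|\le\delta(p)$. Once $\delta_t\le\delta(p)$, the set $A_p$ contains every $x$ whose empirical distribution is within $\delta(p)$ of $p$. So $p^t(A_p)\to1$ for each $p$. Also $\nu^t(B_j)\to1$.

Take $t$ so large that $\nu^t(B_j)^2\ge\frac12$ for all $j$, and insert \eqref{eq:opp} and \eqref{eq:own} into \eqref{eq:var}. The terms containing $s$ add up to at least
\[
4ke\cdot\frac s{2ka_*}-e\cdot\frac s{a_*}=\frac{es}{a_*}\ge es .
\]
Since the endowments sum to one, dividing by $e$ leaves
\begin{equation}\label{eq:s}
\bar c_t(\pi_1)\le s\le4k\sum_{j\ne1}\big(1-\nu^t(B_j)^2\big)+1-\int_{p\notin Q(\nu)}p^t(A_p)^2\,dF .
\end{equation}
Dominated convergence yields \eqref{eq:upper}.

Now let $\nu$ be any account. The accounts $\nu^l=(1-\frac1l)\nu+\frac1l\pi$ have full support. By compactness, a point that lies in infinitely many $Q(\nu^l)$ lies in $Q(\nu)$. So $\limsup_lF(Q(\nu^l))\le F(Q(\nu))$, and $g$ is also the infimum over accounts with full support. The utilities and endowments above do not depend on $\nu$. If $F$ is safe, the corresponding $\eps$ therefore satisfies $g\ge\eps>0$.

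\medskip
Now let $F$ have finite support. $(2\to3)$ is Lemma~\ref{lem:eq}(iv), and $(3\to4)$ is immediate. For $(4\to1)$, suppose $g=0$. Since $F(Q(\cdot))$ takes finitely many values, some account $\nu$ with full support has $F(Q(\nu))=0$. Repeat the argument above with $\delta_t$ equal to the least $\delta(p)$ over the support of $F$. By Hoeffding's inequality, the right side of \eqref{eq:s} decays exponentially. Thus $\sum_t\bar c_t(\pi_1)<\infty$, and $c_{1,t}\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]\phantomsection\label{pf:single}
Let $\mathcal K(p)=\{\rho_{-1}\mid\rho\in\Delta(\W),\ \rho_1=p\}$, a compact convex set. The prior concentrated on $p$ satisfies \textbf{G1} if and only if $\mathcal K(\pi_1)\subseteq\mathcal K(p)$. By separation, this holds if and only if the minimum of every linear functional over $\mathcal K(p)$ is at most its minimum over $\mathcal K(\pi_1)$. The linear functionals are the maps $\rho_{-1}\mapsto\E_\rho f$ with $f=f_2+\dots+f_n$, and the minimum of such a map over $\mathcal K(p)$ is $\E_p[\T^-f]$.

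For $n=2$, indicator functions give the stated inequalities. Conversely, $\{\T^-f\ge y\}=\T^-_{2\to1}(\{f\ge y\})$ for every real $y$. So the inequalities imply that $\T^-f$ is stochastically larger under $\pi_1$ than under $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:languages}]\phantomsection\label{pf:languages}
Let $\nu^\sigma$ be the account that puts mass $\pi_1(x)$ on $\sigma(x)$. The convex set $Q(\nu^\sigma)-\pi_1$ contains $0$ and generates the cone $\mathcal C_\sigma$. So
\[
Q_\sigma=\pi_1+\frac1{|\W|}\big(Q(\nu^\sigma)-\pi_1\big)
\]
is a convex subset of $\Delta^\circ(X)$ with the same dimension as $\mathcal C_\sigma$.

Given an account $\nu$, let $\sigma$ select a state of greatest mass in each atom. Then $\nu\ge\nu^\sigma/|\W|$. If $\rho\in\Delta(\W)$ has $\rho_{-1}=\nu^\sigma_{-1}$, then $\nu+(\rho-\nu^\sigma)/|\W|$ is a probability whose marginals for $j\ne1$ are those of $\nu$. Hence every $Q(\nu)$ contains some $Q_\sigma$.

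If $\mathcal C_\sigma=\{0\}$, then $Q(\nu^\sigma)=\{\pi_1\}$. As $\pi_1\in Q(\nu)$ for every account, $g=F(\{\pi_1\})$, which gives (i). For (ii), choose a point other than $\pi_1$ in each $Q_\sigma$, and give these points positive weight. For (iii), if all the cones have full dimension then $g\ge\min_\sigma F(Q_\sigma)>0$. Otherwise some $Q(\nu^\sigma)$ is Lebesgue null.

Let $n=2$. If every $x\in X$ contains an atom of $X_2$, select $\sigma(x)$ in that atom. Then $Q(\nu^\sigma)=\{\pi_1\}$. If some $x$ contains no atom of $X_2$, then for every $\sigma$ the atom of $X_2$ containing $\sigma(x)$ has a state outside $x$. Moving mass from $\sigma(x)$ to that state gives a nonzero element of $\mathcal C_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]\phantomsection\label{pf:exact}
We first show that in any exact-clearing equilibrium, the restriction of $\bar c_t$ to $[\pi]$ is a polynomial of degree at most $\max\{1,n-2\}$. For $y\in\R^{X_i}$ let
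\[
\varphi_i(y)=\sum_{x\in X_i^t}(c_{i,t}-e_{i,t})(x)\prod_{s=1}^ty(x_s).
\]
Exact clearing gives $\sum_i\varphi_i(\nu_i)=0$ for all $\nu\in\R^\W$.

Let $d$ be a direction in the affine hull of $[\pi]$, and let $j\ne1$. The annihilator of the subspace $\{z_1\mid z\in\R^\W,\ z_j=0\}$ consists of the functions that are measurable for both $\Sigma_1$ and $\Sigma_j$. The vector $d$ annihilates these functions. So there is $z^j\in\R^\W$ with $z^j_1=d$ and $z^j_j=0$.

Differentiate the identity $\sum_i\varphi_i(\nu_i)=0$ once along each of $z^2,\dots,z^n$. The derivative along $z^j$ removes the $j$th term, and what remains is $\partial_d^{\,n-1}\varphi_1=0$. Since $d$ was arbitrary, $\varphi_1$ has degree at most $n-2$ on $[\pi]$. The claim follows from $\bar c_t(p)=\varphi_1(p)+\E_pe_1$.

\medskip
(1) By Lemma~\ref{lem:eq}(ii), there is $\eps>0$ with $P_1(c_{1,t}<\eps)\le F([\pi])/2$ for all $t$. Then $\int_{[\pi]}\bar c_t\,dF\ge\eps F([\pi])/2$, so $\sup_{[\pi]}\bar c_t\ge\eps/2$. The $\bar c_t$ are uniformly bounded on $[\pi]$ and lie in a finite-dimensional space. So a subsequence converges uniformly on $[\pi]$ to a nonnegative polynomial $\varphi\not\equiv0$ with the same bound on its degree. Agent 1 survives wherever $\varphi>0$, and the zero set of $\varphi$ is null. If $n\le3$, then $\varphi$ is affine. A nonnegative affine function that vanishes at a point of a relatively open convex set vanishes on all of it, so $\varphi$ has no zeros in $[\pi]$.

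\medskip
(2) Let $B_j$ be the event that the empirical frequency of every $\lambda\in\Sigma_1\cap\Sigma_j$ is within $\delta_t=t^{-1/3}$ of $\pi(\lambda)$. Both 1 and $j$ can express $B_j$. So
\[
c'_{j,t}=\frac{\one_{B_j}}{n-1}\quad(j\ne1),\qquad c'_{1,t}=1-\sum_{j\ne1}c'_{j,t}
\]
is an allocation summing to one. Under $\theta\in\Delta^\circ(\W)$, $c'_{j,t}$ converges in probability to $a_j=1/(n-1)$ if $\theta$ agrees with $\pi$ on $\Sigma_1\cap\Sigma_j$, and to $a_j=0$ otherwise. These limits depend only on $\theta_1$. The limit $a_1$ is zero if $\theta_1\in[\pi]$, and is at least $1/(n-1)$ otherwise.

Let $L$ be normalized Lebesgue measure on $[\pi]$. Since $F([\pi])=0$, the measure $L+F/a_1$ on $\Delta^\circ(X)$ is well defined and finite. Normalize it, and carry it to $\Delta^\circ(\W)$ by spreading the mass of each atom of $X$ evenly over its states. Call the result $M$. Then $\int a_i\,dM>0$ for all $i$, and the prior that Lemma~\ref{lem:target} assigns to agent 1 is $F$.

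That lemma gives an equilibrium with $\int\bar c_t\,dL\to0$. The $\bar c_t$ are nonnegative polynomials of bounded degree on $[\pi]$. By the equivalence of norms in finite dimension, $\sup_{[\pi]}\bar c_t\le C\int\bar c_t\,dL\to0$.

If $F$ has finite support, take $\delta_t$ to be a positive constant smaller than every nonzero value of $|p(\lambda)-\pi(\lambda)|$, for $p$ in the support and $\lambda\in\Sigma_1$. The limits $a_i$ are unchanged $M$-almost everywhere. By Hoeffding's inequality, $c'_t$ equals its limit outside an event of exponentially small probability, uniformly over $M$-almost all $\theta$. So $\int(1-h_t)\,dM$ decays exponentially. Hence $\sum_t\sup_{[\pi]}\bar c_t<\infty$, which gives almost sure convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]\phantomsection\label{pf:two}
The pair $(b_1,b_2)$ solves the date-1 program of Lemma~\ref{lem:log} with equal endowments. So there is $\mu\in\Delta(\W)$ such that $b_1+b_2=1$ on the support of $\mu$, and $\rho^i=2b_i\mu$ is a probability whose marginal on $X_i$ is $p_i$. We have $r_1r_2\le1$ on $\W$, and $r_1=1/r_2=\rho^1/\rho^2$ on the support of $\mu$.

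Let $\bar e$ be the aggregate endowment, and let $\alpha_1,\alpha_2$ be the weights from Lemma~\ref{lem:eq}(i). For $y>0$, let $\psi(y)$ maximize $\alpha_1yu_1(c)+\alpha_2u_2(\bar e-c)$ over $c$. The function $\psi$ is strictly increasing, with limits $0$ and $\bar e$. Put $R_i=\prod_{s\le t}r_i(\w_s)$ and
\[
c'_1=\psi(R_1),\qquad c'_2=\bar e-\psi(1/R_2).
\]
This allocation is feasible because $R_1\le1/R_2$. The weighted welfare of any allocation $c$ is
\[
\sum_{\w\in(\operatorname{supp}\mu)^t}(\rho^2)^t(\w)\,\big[\alpha_1R_1u_1(c_1)+\alpha_2u_2(c_2)\big](\w),
\]
and $c'$ maximizes each term subject to $c_1+c_2\le\bar e$. By uniqueness, $c'$ is the equilibrium allocation at date $t$.

If $\E_\pi\log r_i<0$, then $R_i\to0$ almost surely, and so $c_{i,t}\to0$ almost surely. Otherwise $\liminf_t\pi^t(R_i\ge1)\ge\frac12$, by the central limit theorem or because $r_i$ is constant. On the event $R_i\ge1$, $c_{i,t}\ge\min\{\psi(1),\bar e-\psi(1)\}>0$. So agent $i$ survives.
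\end{proof}

\end{document}
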